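# The Communication Complexity of Distributed Convex Optimization under Bounded Gradient Dissimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded gradient dissimilarity (BGD), with an additive constant $\zeta$ and a multiplicative constant $\psi$, is the usual model of data heterogeneity in federated optimization. For $\psi>0$, the known bounds on the number of communication rounds under BGD grow polynomially with the smoothness constant $L$. We show that for convex objectives this dependence can be made logarithmic. From initial distance $R$, unmodified FedAvg with a geometric schedule reaches error $\varepsilon$ at its last iterate in $O((1+\psi^2+\zeta^2R^2/\varepsilon^2)\log(LR^2/\varepsilon))$ rounds. This holds under the ABC variance condition, with as few as three agents per round. An accelerated method reaches gradient norm $\gamma$ in $O(b\log(2\kappa/b^2))$ rounds, where $\kappa=LR/\gamma$ and $b=\min\{1+\psi+\zeta/\gamma,\sqrt\kappa\}$, and it uses the dissimilarity only at $\gamma$-stationary points. A lower bound for zero-respecting algorithms matches this up to a universal constant. Without convexity no such saving is possible.

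## I. Introduction

A server and $n$ agents wish to solve

$$\min_{x\in\mathbb R^p} f(x):=\frac1n\sum_{i=1}^n f_i(x),\tag{1}$$

where only agent $i$ has access to $f_i$. Communication is the expensive resource, so methods such as Federated Averaging (FedAvg) [2] take many local steps between rounds. The basic question is how many rounds these steps can save when the $f_i$ differ.

The difference is commonly described by the $(\zeta^2,\psi^2)$-BGD condition [3], [4]:

$$H(x)^2:=\frac1n\sum_{i=1}^n\|\nabla f_i(x)-\nabla f(x)\|^2\le\zeta^2+\psi^2\|\nabla f(x)\|^2\qquad\forall x.\tag{2}$$

Local steps are known to help when $\psi=0$ [6], [8]. That case is restrictive: for quadratics it forces all agents to have the same Hessian. For $\psi>0$, to our knowledge, no bound based on (2) improves on an accelerated method that takes no local steps.

Huang, Li and Pu [1] argued that $\zeta$ and $\psi$ say little about performance. They analyzed FedAvg and SCAFFOLD under a general variance condition in terms of the gap $\sigma_f^*=\inf f-\frac1n\sum_i\inf f_i$. Their bounds do not show a saving in rounds over accelerated methods either. We ask which feature of the heterogeneity determines the number of rounds.

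### A. Main Contribution

Firstly, we prove that under (2) FedAvg needs a number of rounds that is only logarithmic in $L$ (Theorem 1). When $\zeta=0$, the bound is $O((1+\psi^2)\log(LR^2/\varepsilon))$. Methods that query one common point per round need $\Omega(\sqrt{LR^2/\varepsilon})$ rounds even for identical agents [26]. For fixed $\psi$, local steps therefore give an exponential saving. The algorithm has no momentum, control variates or server stepsize.

Secondly, we determine the optimal number of rounds for finding a $\gamma$-stationary point, including the logarithm (Theorems 2 and 3). It is governed by the largest value of $H/\gamma$ on the set of $\gamma$-stationary points. With control variates, the same method converges linearly on strongly convex problems whose local minimizers are arbitrarily far apart, at a rate logarithmic in the condition number (Corollary 1).

Thirdly, we identify the limits of these results. The gap $\sigma_f^*$ vanishes on all our convex hard instances, so it does not determine the number of rounds. In the nonconvex setting of [1], even $\zeta=0$ and $\psi=1$ permit no saving (Proposition 2).

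### B. Related Works

Table I lists the closest bounds. For $\psi=0$, the term $\zeta^2R^2/\varepsilon^2$ of Theorem 1 is due to Patel et al. [8], and $O(1/\varepsilon)$ rounds are known for Lipschitz local costs [15]. What is new is the treatment of $\psi>0$ and the sharp complexity for the gradient norm.

**Table I.** Rounds needed for $f(x)-f^*\le\varepsilon$ with convex $f_i$, exact gradients and enough local steps. Here $\Lambda=LR^2/\varepsilon$, $Z=\zeta R/\varepsilon$, and $\tau$ is the Hessian dissimilarity.

| Paper | Method | Non-IID | Rounds |
|---|---|---|---|
| [26] | accelerated gradient | none | $\sqrt\Lambda$ |
| [3] | FedAvg | $(\zeta^2,\psi^2)$-BGD | $(1+\psi^2)\Lambda+Z\sqrt\Lambda$ |
| [6] | FedAvg | $(\zeta^2,0)$-BGD | $1+Z\sqrt\Lambda$ |
| [8] | FedAvg | $(\zeta^2,0)$-BGD | $1+Z^2$ |
| [11] | gradient sliding | Hessian similarity | $1+\sqrt{\tau R^2/\varepsilon}$ |
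| **Theorem 1** | **FedAvg** | $(\zeta^2,\psi^2)$-BGD | $(1+\psi^2+Z^2)\log\Lambda$ |
| **Theorem 2** | **Algorithm 2** | $(\zeta^2,\psi^2)$-BGD | $(1+\psi+Z)\log\Lambda$ |

Hessian similarity [8], [11] is a different route to savings, and those bounds are not comparable with ours. ProxSkip [12] needs no similarity and attains the square root of the condition number. Other explanations of FedAvg use the average drift at the optimum [10], or interpolation with a similarity condition on function values [9]. As in [9], our proof uses the spread of the local iterates as a helpful term.

Several of our tools come from earlier work. Moreau envelopes serve as potentials in [16], and our shrinking envelope parameter is related to the moving comparison point of [17]. Decreasing the number of local steps was proposed in [18]. Averages of local envelopes appear in [19], [20]. Algorithm 2 combines increasing penalties [21] with recursive regularization [22]. The hard instances adapt those of [13], [24], [25].

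## II. Relaxed Conditions

**Assumption 1.** Each $f_i$ is convex and $L$-smooth. The function $f$ has a minimizer $x^*$ with $\|x_0-x^*\|\le R$. We write $f^*=f(x^*)$.

For FedAvg we allow the ABC condition [5] on the noise, in the form used in [1].

**Assumption 2.** Each $f_i^*:=\inf f_i$ is finite. Conditionally on the past, a stochastic gradient $g$ of $f_i$ at $x$ satisfies

$$\mathbb E g=\nabla f_i(x),\qquad \mathbb E\|g-\nabla f_i(x)\|^2\le C[f_i(x)-f_i^*]+D .$$

We put $\sigma^2:=2C\sigma_f^*+D$.

For a convex $L$-smooth function $h$ and $\lambda>0$, the Moreau envelope is

$$M_\lambda h(y)=\min_w\Big\{h(w)+\frac{\|y-w\|^2}{2\lambda}\Big\}.$$

It is convex and $\min\{L,1/\lambda\}$-smooth, and $M_\lambda h\le h$. The minimizer $z=\operatorname{prox}_{\lambda h}(y)$ satisfies $\nabla M_\lambda h(y)=(y-z)/\lambda=\nabla h(z)$. For all $y,w$,

$$\|y-w\|^2\ge2\lambda[M_\lambda h(y)-h(w)],\tag{3}$$

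$$M_\lambda h(y)\ge h(w)+\langle\nabla h(w),y-w\rangle-\tfrac\lambda2\|\nabla h(w)\|^2,\tag{4}$$

$$f(y)-f^*\le(1+L\lambda)[M_\lambda f(y)-f^*].\tag{5}$$

Inequality (3) is the definition, and (4) follows by replacing $h$ with its tangent at $w$. For (5), let $g=\nabla M_\lambda f(y)$. Smoothness of $f$ at $\operatorname{prox}_{\lambda f}(y)$ gives

$$f(y)-M_\lambda f(y)\le\tfrac{\lambda(1+L\lambda)}2\|g\|^2,\qquad M_\lambda f(y)-f^*\ge\tfrac{1+L\lambda}{2L}\|g\|^2,$$

and (5) follows.

For tuples $d=(d_1,\dots,d_n)$ of vectors we use the inner product $\langle d,d'\rangle=\frac1n\sum_i\langle d_i,d_i'\rangle$ and its norm.

## III. Measuring Data Heterogeneity

For a tolerance $\gamma>0$, define

$$\zeta_\gamma:=\sup\{H(x):\ \|\nabla f(x)\|\le\gamma,\ \|x-x^*\|\le9R\}.\tag{6}$$

This quantity ignores every point at which $\nabla f$ is large.

**Lemma 1.** Under Assumption 1, $\zeta_\gamma\le\sqrt{2L\sigma_f^*}+3\sqrt{LR\gamma}$. Under (2), $\zeta_\gamma^2\le\zeta^2+\psi^2\gamma^2$.

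*Proof.* The second claim is immediate. For the first, combine $H(x)^2\le\frac1n\sum_i\|\nabla f_i(x)\|^2$ with the triangle inequality and

$$\frac1n\sum_i\|\nabla f_i(x^*)\|^2\le2L\sigma_f^*,\qquad\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(x^*)\|^2\le L\langle\nabla f(x),x-x^*\rangle .\qquad∎$$

### A. Related Notions

The dissimilarity $H(x^*)$ at the optimum alone permits no saving [7], whereas the uniform bound $\sup_xH(x)$ is often infinite. The measure (6) lies between them.

We also use a centered form of (2):

$$\frac1n\sum_i\|\nabla f_i(x)-\nabla f(x)-\nabla f_i(x^*)\|^2\le\psi_*^2\|\nabla f(x)\|^2\qquad\forall x.\tag{7}$$

It is unaffected by adding to the $f_i$ linear terms that sum to zero. For quadratics, (2) with *any* $\zeta$ implies (7) with $\psi_*=\psi$: substitute $x=x^*+tu$ and let $t\to\infty$.

These conditions do not require similar curvature. Suppose $f_i(x)=\sum_j\phi_{ij}(\langle u_j,x\rangle)$, with convex $\phi_{ij}$ and an orthonormal basis $\{u_j\}$ that need not be known. For fixed $j$, the increments $\phi_{ij}'(\langle u_j,x\rangle)-\phi_{ij}'(\langle u_j,x^*\rangle)$ have the same sign for all $i$. Hence (7) holds with $\psi_*^2=n-1$, although the Hessians may differ by order $L$. If the agents also share a minimizer, (2) holds with $\zeta=0$ and $\psi^2=n-1$.

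## IV. Convergence Analysis for FedAvg

> **Algorithm 1 (FedAvg).** For $t=0,\dots,T-1$:
> 1. The server selects all agents, or a uniformly random set of $S\ge3$ agents.
> 2. Each selected agent starts at $x_t$ and takes $Q_t$ stochastic gradient steps on $f_i$ with stepsize $\alpha_t$.
> 3. The server sets $x_{t+1}$ to the average of the resulting points.

### A. Convergence Results: FedAvg

**Theorem 1.** Suppose Assumptions 1 and 2 and condition (2) hold, and let $0<\varepsilon\le LR^2$. Set

$$\lambda_0=\frac{6R^2}\varepsilon,\qquad\frac1\beta=\max\Big\{3(1+\psi^2),\frac{108\zeta^2R^2}{\varepsilon^2}\Big\},\qquad T=\Big\lceil\frac{\ln(L\lambda_0)}\beta\Big\rceil,$$

$$\bar\alpha=\min\Big\{\frac1L,\ \frac1{12CT},\ \frac\varepsilon{24\beta T\sigma^2}\Big\},$$

where $1/0=\infty$. Let $\lambda_t=(1-\beta)^t\lambda_0$ and $s_t=\beta\lambda_t$. Choose any integers $Q_t\ge s_t/\bar\alpha$, and put $\alpha_t=s_t/Q_t$. Then $\mathbb E f(x_T)-f^*\le\varepsilon$, and

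$$T=O\Big(\Big(1+\psi^2+\frac{\zeta^2R^2}{\varepsilon^2}\Big)\log\frac{6LR^2}\varepsilon\Big).$$

With $Q_t=\lceil s_t/\bar\alpha\rceil$, the total number of local steps is

$$\sum_tQ_t=O\Big(T+\frac{(L+CT)R^2}\varepsilon+\frac{\sigma^2R^2}{\varepsilon^2}\log\frac{6LR^2}\varepsilon\Big).$$

*Proof.* See Appendix A-C.

**Remark 1.** One may keep $Q_t=Q_0$ fixed, as in [1], and decrease only the stepsize. In either case, $C$, $D$ and $\sigma_f^*$ affect the local work but not the number of rounds.

**Remark 2.** The noise term does not decrease with $n$. This is unavoidable with so few rounds. Even for identical agents and bounded variance, a method using $o(\sqrt{LR^2/\varepsilon}/\log n)$ rounds needs $\Omega(DR^2/\varepsilon^2)$ samples per agent [14].

### B. Descent Lemma and Data Heterogeneity

Standard analyses bound the drift of the local iterates and multiply it by $L$. We allow the drift to be large. The next lemma compares arbitrary local points with their average, and $L$ does not appear in it. Heterogeneity is paid for by enlarging the envelope parameter.

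**Lemma 2.** Suppose Assumption 1 and (2) hold. Let $y_1,\dots,y_n$ have mean $\bar y$, and put $V=\frac1n\sum_i\|y_i-\bar y\|^2$. If $s>0$ and $\lambda\ge(1+3\psi^2)s$, then

$$M_\lambda f(\bar y)\le\frac1n\sum_iM_sf_i(y_i)+\frac V{4s}+\frac32s\zeta^2 .$$

*Proof.* Let $z=\operatorname{prox}_{\lambda f}(\bar y)$ and $g=\nabla f(z)$. Then $\bar y-z=\lambda g$ and $M_\lambda f(\bar y)=f(z)+\frac\lambda2\|g\|^2$. Apply (4) to each $f_i$ at $w=z$, average, and use the Cauchy–Schwarz inequality:

$$\begin{aligned}\frac1n\sum_iM_sf_i(y_i)&\ge f(z)+\lambda\|g\|^2-H(z)\sqrt V-\frac s2\big(H(z)^2+\|g\|^2\big)\\&\ge M_\lambda f(\bar y)+\frac{\lambda-s}2\|g\|^2-\frac V{4s}-\frac{3s}2H(z)^2 .\end{aligned}$$

Now use $H(z)^2\le\zeta^2+\psi^2\|g\|^2$. ∎

### C. Supporting Lemmas

Our potential is

$$U_t:=M_{\lambda_t}f(x_t)-f^*\ge0 .$$

Fix a round, and let every agent run its local steps, whether or not it is selected. Expectations below are conditional on the history before the round. Let $y_i$ be the last local point of agent $i$. Let $\Sigma_i$ be the sum of the expected squared gradient errors over its $Q_t$ steps, and put $\Sigma=\frac1n\sum_i\Sigma_i$. Both lemmas assume the setting of Theorem 1.

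**Lemma 3.** For every $w$ fixed at the start of the round,

$$\mathbb E\|y_i-w\|^2+2s_t\,\mathbb E[M_{s_t}f_i(y_i)-f_i(w)]\le\|x_t-w\|^2+2\alpha_t^2\Sigma_i .$$

*Proof.* See Appendix A-A.

**Lemma 4.** We have $\alpha_t^2\Sigma/\lambda_t\le6C\bar\alpha U_t+2\beta\bar\alpha\sigma^2$.

*Proof.* See Appendix A-B.

## V. Convergence Analysis for an Accelerated Method

Let $F_s=\frac1n\sum_iM_sf_i$. The server obtains $\nabla F_s(u)$ in one round: each agent computes $\operatorname{prox}_{sf_i}(u)$ locally and returns $\nabla M_sf_i(u)$. We allow an error of norm at most $\delta$ in each returned vector.

> **Algorithm 2.** Input $B\ge1$, $\gamma$, $L$, $R$, $x_0$. Set $\kappa=LR/\gamma$, $K=\lceil\log_2(4\kappa)\rceil$, $r=16B^2$, $a_0=x_0$ and $v_{-1}=0$. For $k=0,\dots,K$:
> 1. Set $\lambda_k=2^{-k}\cdot4R/\gamma$, $s_k=\lambda_k/r$, $\nu_k=\lambda_k-s_k$ and $L_k=\min\{L,1/s_k\}+1/\nu_k$.
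> 2. Define $P_k(y)=F_{s_k}(y)+\|y-a_k\|^2/(2\nu_k)$.
> 3. Start from $u_0=w_0=a_k-\nu_kv_{k-1}$. For $j=1,\dots,N_k:=\lceil32\sqrt{L_k\nu_k}\rceil$, use one round to compute
> $$w_j=u_{j-1}-\widehat\nabla P_k(u_{j-1})/L_k,\qquad u_j=w_j+\tfrac{j-1}{j+2}(w_j-w_{j-1}),$$
> where $\widehat\nabla P_k$ is formed from the returned vectors.
> 4. Set $v_k=(a_k-w_{N_k})/\nu_k$ and $a_{k+1}=a_k-\lambda_kv_k$.
>
> Output $\hat x=a_{K+1}$.

### A. Convergence Results: Algorithm 2

**Theorem 2.** Suppose Assumption 1 holds, $\kappa\ge1$, $B\ge1$ and $\zeta_\gamma\le B\gamma$. Let $\delta\le\gamma/(4224\sqrt{K+1})$. Then $\|\nabla f(\hat x)\|\le\gamma$ and $f(\hat x)-f^*\le9R\gamma$. The number of rounds is

$$O\Big(b\ln\frac{2\kappa}{b^2}\Big),\qquad b=\min\{B,\sqrt\kappa\}.\tag{8}$$

*Proof.* See Appendix B-B.

Under (2), Lemma 1 allows $B=1+\psi+\zeta/\gamma$.

**Remark 3.** A local problem in stage $k$ has condition number at most $1+Ls_k$, and $\sum_kN_k\sqrt{1+Ls_k}=O(\sqrt\kappa)$. With exact gradients and accelerated local solvers, each agent therefore evaluates $O(\sqrt\kappa)$ gradients, up to a logarithmic factor. With noisy gradients, the theorem holds on the event that all local errors are at most $\delta$.

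Adding control variates, as in SCAFFOLD [3], removes the additive constant.

**Corollary 1.** Suppose the $f_i$ are convex and $L$-smooth, $f$ is $\mu$-strongly convex, and (7) holds. For $\gamma<\|\nabla f(x_0)\|$, a point with gradient norm at most $\gamma$ can be found in

$$O\Big((1+\psi_*)\,\log\frac{2L}\mu\,\log\frac{2\|\nabla f(x_0)\|}\gamma\Big)$$

rounds.

*Proof.* Suppose $\|\nabla f(w)\|\le2\gamma'$. Use one round to replace each $f_i$ by $f_i-\langle\nabla f_i(w)-\nabla f(w),\cdot\rangle$, which leaves $f$ unchanged. Applying (7) at $x$ and at $w$ shows that the new functions have dissimilarity at most $\psi_*(\|\nabla f(x)\|+2\gamma')$ at $x$. Hence $\zeta_{\gamma'}\le3\psi_*\gamma'$.

Run Algorithm 2 from $w$ with tolerance $\gamma'$, $R=2\gamma'/\mu$ and $B=\max\{1,3\psi_*\}$. This halves the bound on the gradient norm in $O((1+\psi_*)\log(2L/\mu))$ rounds. Repeat. ∎

For two quadratics with commuting Hessians, a rate of this form is classical for alternating direction iterations [27]. Corollary 1 needs neither quadratic costs nor commutativity.

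### B. Supporting Lemmas

Let $y_k$ be the exact minimizer of $P_k$. Define

$$g_{i,k}=\nabla M_{s_k}f_i(y_k),\qquad m_k=\frac1n\sum_ig_{i,k},\qquad d_{i,k}=g_{i,k}-m_k,\qquad e_k=v_k-m_k .$$

Optimality gives $y_k=a_k-\nu_km_k$. Consequently $g_{i,k}=\nabla f_i(x_{i,k})$, where

$$x_{i,k}=\bar x_k-s_kd_{i,k},\qquad\bar x_k=a_k-\lambda_km_k,\qquad a_{k+1}=\bar x_k-\lambda_ke_k .\tag{9}$$

The agents' gradients are taken at different points. The first lemma shows that $\zeta_\gamma$ still bounds their spread.

**Lemma 5.** If $\|m_k\|\le\gamma$ and $\|\bar x_k-x^*\|\le9R$, then $\|d_k\|\le\zeta_\gamma$.

*Proof.* For $\rho\ge0$ let $z_\rho=\operatorname{prox}_{\rho f}(\bar x_k)$, with $z_0=\bar x_k$. This curve is continuous and stays within distance $9R$ of $x^*$. Moreover, $\|\nabla f(z_\rho)\|\le9R/\rho$. We can thus choose $\rho$ such that $g=\nabla f(z_\rho)$ has norm at most $\gamma$, with equality unless $\rho=0$. In either case $\rho\langle m_k-g,g\rangle\le0$.

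Put $c_i=\nabla f_i(z_\rho)-g$, so that $\|c\|\le\zeta_\gamma$. Since $x_{i,k}-z_\rho=\rho g-s_kd_{i,k}$, monotonicity of each $\nabla f_i$ gives

$$0\le\rho\langle m_k-g,g\rangle-s_k\langle d_k-c,d_k\rangle .$$

Hence $\|d_k\|^2\le\|c\|\,\|d_k\|$. ∎

The second lemma shows that $\|m_k\|^2-\|d_k\|^2/r$ does not increase when the stages are solved exactly. The cost of heterogeneity is therefore paid once over all stages, which is why (8) has a single logarithm.

**Lemma 6.** For $0\le k<K$,

$$\|m_{k+1}\|^2-\|m_k\|^2+\tfrac12\|m_{k+1}-m_k\|^2-8\|e_k\|^2\le\frac1r\min\Big\{\|d_{k+1}\|^2-\|d_k\|^2,\ \tfrac12\|d_k\|^2\Big\}.$$

*Proof.* Write $\Delta m=m_{k+1}-m_k$ and $\Delta d=d_{k+1}-d_k$. By (9),

$$x_{i,k+1}-x_{i,k}=-\lambda_{k+1}(m_{k+1}+2e_k)+s_{k+1}(d_{i,k}-\Delta d_i).$$

Take the inner product with $g_{i,k+1}-g_{i,k}=\Delta m+\Delta d_i$ and average over $i$. Monotonicity yields

$$2\langle\Delta m,m_{k+1}+2e_k\rangle\le\frac2r\langle\Delta d,d_k-\Delta d\rangle .$$

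The left side equals $\|m_{k+1}\|^2-\|m_k\|^2+\|\Delta m\|^2+4\langle\Delta m,e_k\rangle$, and $4\langle\Delta m,e_k\rangle\ge-\frac12\|\Delta m\|^2-8\|e_k\|^2$. On the right,

$$2\langle\Delta d,d_k-\Delta d\rangle=\|d_{k+1}\|^2-\|d_k\|^2-3\|\Delta d\|^2,$$

and the same quantity is at most $\frac12\|d_k\|^2$. ∎

**Lemma 7.** With $m_{-1}=e_{-1}=0$,

$$\|e_k\|\le\tfrac1{16}\big(\|e_{k-1}\|+\|m_k-m_{k-1}\|\big)+66\delta .$$

*Proof.* See Appendix B-A.

## VI. Lower Bounds

We consider zero-respecting algorithms started at $x_0=0$, in the spirit of [6], [13]. Let $\mathcal V$ be any coordinate subspace that contains every vector agent $i$ holds at the start of a round and satisfies $\nabla f_i(\mathcal V)\subseteq\mathcal V$. Then everything the agent computes in that round must lie in $\mathcal V$. The server may use only coordinates on which some received vector is nonzero.

This class allows arbitrarily many local gradient or proximal steps, as well as momentum and control variates. Throughout this section $n$ is even.

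**Theorem 3.** Let $B\ge9$, $\kappa=LR/\gamma\ge81$ and $b=\min\{B,\sqrt\kappa\}$. There is an instance satisfying Assumption 1 with $\sigma_f^*=0$ and

$$H(x)\le B\min\{\gamma,\|\nabla f(x)\|\}\qquad\forall x,\tag{10}$$

on which every zero-respecting algorithm needs at least $\frac b9\ln\frac{2\kappa}{b^2}$ rounds to reach $\|\nabla f\|\le\gamma$.

*Proof.* See Appendix C-A.

With $B=\max\{\psi,\zeta/\gamma\}$, (10) implies both (2) and $\zeta_\gamma\le B\gamma$. For $B\ge9$ and $\kappa\ge81$, the bound (8) is therefore optimal up to a universal constant in this class, under either condition.

The quadratic dependence on $\psi$ in Theorem 1 is inherent to FedAvg.

**Proposition 1.** For every $\psi\ge1$ there is an instance satisfying Assumption 1 and (2) with $\zeta=0$ that has the following property. With exact gradients, full participation, and any $Q_t$ and $0<\alpha_t\le1/L$, FedAvg needs

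$$T\ge\frac{1+\psi^2}4\ln\frac{LR^2}{2(1+\psi^2)\varepsilon}$$

rounds to reach $f(x_T)-f^*\le\varepsilon$.

*Proof.* See Appendix C-B.

Finally, convexity cannot be dropped.

**Proposition 2.** There is a universal $c>0$ such that the following holds for all $L,\Delta,\gamma>0$ with $cL\Delta\ge\gamma^2$. There are bounded $L$-smooth functions $f_i$ satisfying $f(0)-\inf f\le\Delta$ and (2) with $\zeta=0$, $\psi=1$. On these, every zero-respecting algorithm needs at least $\lfloor cL\Delta/\gamma^2\rfloor$ rounds to reach $\|\nabla f\|\le\gamma$.

*Proof.* See Appendix C-C.

## VII. Conclusions

For convex objectives, the standard dissimilarity condition lets local computation replace a polynomial dependence on smoothness by a logarithmic one. FedAvg achieves this under a general variance condition once its local work decreases geometrically. The optimal number of rounds is determined by the dissimilarity at approximately stationary points.

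We leave open whether both logarithms in Corollary 1 are needed. Our lower bounds are also proved only for zero-respecting algorithms.

## Appendix A. Proofs for FedAvg

In Appendices A-A and A-B we drop the index $t$. The local iterates of agent $i$ are $x^0=x_t,\dots,x^Q=y_i$. Write

$$u^\ell=x^\ell-\alpha\nabla f_i(x^\ell),\qquad x^{\ell+1}=u^\ell-\alpha\xi^\ell,$$

where $\xi^\ell$ is the gradient error. Then $\Sigma_i=\sum_{\ell<Q}\mathbb E\|\xi^\ell\|^2$. All second moments are finite, by induction from smoothness and Assumption 2.

### A. Proof of Lemma 3

Since $\alpha\le1/L$, smoothness and convexity give, for every $w$,

$$\|u^\ell-w\|^2+2\alpha[f_i(u^\ell)-f_i(w)]\le\|x^\ell-w\|^2 .\tag{11}$$

Unbiasedness gives $\mathbb E\|x^{\ell+1}-w\|^2=\mathbb E\|u^\ell-w\|^2+\alpha^2\mathbb E\|\xi^\ell\|^2$. Summing over $\ell$,

$$\mathbb E\|y_i-w\|^2+2\alpha\sum_{\ell<Q}\mathbb E[f_i(u^\ell)-f_i(w)]\le\|x_t-w\|^2+\alpha^2\Sigma_i .\tag{12}$$

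Next, insert (3) and $f_i\ge M_sf_i$ into (11):

$$2(s+\alpha)[M_sf_i(u^\ell)-f_i(w)]\le\|x^\ell-w\|^2\qquad\forall w.$$

Minimizing over $w$ shows that $M_sf_i(u^\ell)\le M_sf_i(x^\ell)$. Because $M_sf_i$ is $1/s$-smooth,

$$\mathbb E M_sf_i(x^{\ell+1})\le\mathbb E M_sf_i(u^\ell)+\frac{\alpha^2}{2s}\mathbb E\|\xi^\ell\|^2 .$$

Chaining these two bounds from step $\ell$ to step $Q$ gives, for every $\ell<Q$,

$$\mathbb E M_sf_i(y_i)\le\mathbb E f_i(u^\ell)+\frac{\alpha^2\Sigma_i}{2s}.$$

Substitute this into (12) and use $\alpha Q=s$. ∎

### B. Proof of Lemma 4

Let $w=\operatorname{prox}_{\lambda f}(x_t)$. Average (12) over the agents and drop its first term. Since $Q\le\lambda/\alpha$,

$$\begin{aligned}\frac1n\sum_i\sum_{\ell<Q}\mathbb E[f_i(u^\ell)-f_i^*]&\le Q[f(w)-f^*+\sigma_f^*]+\frac{\|x_t-w\|^2}{2\alpha}+\frac\alpha2\Sigma\\&\le\frac\lambda\alpha U_t+Q\sigma_f^*+\frac\alpha2\Sigma .\end{aligned}$$

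Smoothness gives $\mathbb Ef_i(x^{\ell+1})\le\mathbb Ef_i(u^\ell)+\frac\alpha2\mathbb E\|\xi^\ell\|^2$, which controls the query points $x^1,\dots,x^{Q-1}$. For $x^0$, inequality (5) and $1+L\lambda\le2\lambda/\alpha$ give

$$\frac1n\sum_i[f_i(x_t)-f_i^*]\le\frac{2\lambda}\alpha U_t+\sigma_f^* .$$

Assumption 2 now yields

$$\Sigma\le C\Big(\frac{3\lambda}\alpha U_t+2Q\sigma_f^*+\alpha\Sigma\Big)+QD .$$

As $\alpha C\le1/2$, we obtain $\Sigma\le6C\lambda U_t/\alpha+2Q\sigma^2$. Multiply by $\alpha^2/\lambda$ and use $\alpha Q=\beta\lambda$ and $\alpha\le\bar\alpha$. ∎

### C. Proof of Theorem 1

Let $\bar y$ and $V$ be the mean and variance of the points $y_i$, and let $w=\operatorname{prox}_{\lambda_tf}(x_t)$. By (3),

$$\frac1n\sum_i\|y_i-w\|^2=\|\bar y-w\|^2+V\ge2\lambda_{t+1}[M_{\lambda_{t+1}}f(\bar y)-f(w)]+V .$$

The choice of $\beta$ ensures $\lambda_{t+1}\ge(1+3\psi^2)s_t$. Lemma 2 therefore gives

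$$\frac{2s_t}n\sum_iM_{s_t}f_i(y_i)\ge2s_tM_{\lambda_{t+1}}f(\bar y)-\frac V2-3s_t^2\zeta^2 .$$

Insert both bounds into the average of Lemma 3. Since $\lambda_{t+1}+s_t=\lambda_t$,

$$\mathbb E\Big[2\lambda_t\big(M_{\lambda_{t+1}}f(\bar y)-f(w)\big)+\frac V2\Big]\le\|x_t-w\|^2+3s_t^2\zeta^2+2\alpha_t^2\Sigma .\tag{13}$$

Under full participation, $x_{t+1}=\bar y$. Otherwise, given the $y_i$, the point $x_{t+1}$ has mean $\bar y$ and variance at most $V/S$. By smoothness of the envelope,

$$2\lambda_t\,\mathbb E\big[M_{\lambda_{t+1}}f(x_{t+1})-M_{\lambda_{t+1}}f(\bar y)\big]\le\frac{\mathbb EV}{(1-\beta)S}\le\frac{\mathbb EV}2,$$

because $\beta\le1/3$ and $S\ge3$. Combine this with (13), divide by $2\lambda_t$, and apply Lemma 4:

$$\mathbb E[U_{t+1}\mid\text{past}]\le(1+6C\bar\alpha)U_t+\tfrac32\beta s_t\zeta^2+2\beta\bar\alpha\sigma^2 .$$

We have $(1+6C\bar\alpha)^T\le e^{1/2}<2$, $U_0\le R^2/(2\lambda_0)$ and $\sum_ts_t\le\lambda_0$. Also $L\lambda_T\le1$, so (5) gives $f(x_T)-f^*\le2U_T$. Therefore

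$$\mathbb Ef(x_T)-f^*\le\frac{2R^2}{\lambda_0}+6\beta\lambda_0\zeta^2+8\beta T\bar\alpha\sigma^2 .$$

Each term is at most $\varepsilon/3$. The bound on the local work follows from $\sum_t\lceil s_t/\bar\alpha\rceil\le T+\lambda_0/\bar\alpha$ and $\beta T\le1+\ln(L\lambda_0)$. ∎

## Appendix B. Proofs for Algorithm 2

### A. Proof of Lemma 7

We use [23, Proposition 2]. For a convex $L_k$-smooth function $P_k$ with minimizer $y_k$, and gradient errors of norm at most $\delta$, the iteration in step 3 satisfies

$$P_k(w_N)-P_k(y_k)\le\frac{2L_k}{(N+1)^2}\Big(\|w_0-y_k\|+\frac{N(N+1)\delta}{L_k}\Big)^2 .$$

The function $P_k$ is $1/\nu_k$-strongly convex, and $32\sqrt{L_k\nu_k}\le N_k\le33\sqrt{L_k\nu_k}$. Hence

$$\|w_{N_k}-y_k\|\le\tfrac1{16}\|w_0-y_k\|+66\nu_k\delta .$$

Finally, $w_{N_k}-y_k=-\nu_ke_k$ and $w_0-y_k=-\nu_k(e_{k-1}+m_{k-1}-m_k)$. ∎

### B. Proof of Theorem 2

Put $\eta=\gamma/4$. Then $\lambda_0=R/\eta$ and $B^2\gamma^2/r=\eta^2$. Define

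$$E_k=\sum_{j=0}^k\|e_j\|^2,\qquad W_k=\sum_{j=0}^k\|m_j-m_{j-1}\|^2 .$$

Lemma 7, Minkowski's inequality and the bound on $\delta$ give $\sqrt{E_k}\le\frac1{16}(\sqrt{E_k}+\sqrt{W_k}+\eta)$. Thus

$$E_k\le\tfrac2{225}(W_k+\eta^2).\tag{14}$$

*The first stage.* Let $c_i=\nabla f_i(x^*)$. This tuple has mean zero and norm at most $B\gamma$. Monotonicity between $x_{i,0}$ and $x^*$, together with (9), gives

$$\lambda_0\|m_0\|^2\le R\|m_0\|+s_0\langle c-d_0,d_0\rangle\le R\|m_0\|+\tfrac14s_0B^2\gamma^2 .$$

So $\|m_0\|^2\le\eta\|m_0\|+\eta^2/4$, which implies $\|m_0\|^2\le\frac32\eta^2$.

*Induction.* We claim that for $0\le k\le K$,

$$\|m_k\|\le2\eta,\qquad\|d_k\|\le B\gamma,\qquad E_k\le\eta^2/12 .\tag{15}$$

Assume (15) for all smaller indices. First, $\|m_k\|\le\gamma$. For $k=0$ this was just shown. For $k\ge1$, the second bound in Lemma 6 gives

$$\|m_k\|^2\le\big(4+\tfrac23+\tfrac12\big)\eta^2\le\gamma^2 .$$

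Also $\|v_j\|\le\|m_j\|+\|e_j\|\le\gamma$ for $j<k$. Hence $\|\bar x_k-x_0\|\le\gamma\sum_{j\le k}\lambda_j\le8R$, and Lemma 5 gives $\|d_k\|\le B\gamma$.

Now sum the first bound in Lemma 6 over the indices $0,\dots,k-1$ and apply (14):

$$\|m_k\|^2+\tfrac12W_k\le\tfrac32\|m_0\|^2+\frac{\|d_k\|^2}r+8E_k\le\tfrac{13}4\eta^2+\tfrac1{14}(W_k+\eta^2).$$

Thus $\|m_k\|^2+\frac37W_k\le\frac{10}3\eta^2$. This gives $\|m_k\|\le2\eta$ and $W_k\le8\eta^2$. Then (14) gives $E_k\le\eta^2/12$, completing the induction.

*The output.* We have $L\lambda_K\le1$, and (9) gives $\hat x-x_{i,K}=-\lambda_Ke_K+s_Kd_{i,K}$. By smoothness and (15),

$$\|\nabla f(\hat x)\|\le\|m_K\|+\|e_K\|+\|d_K\|/r\le\gamma .$$

As above, $\|\hat x-x^*\|\le9R$, so convexity gives $f(\hat x)-f^*\le9R\gamma$.

*The number of rounds.* Since $L\lambda_k\ge1/2$,

$$L_k\nu_k\le1+\min\{L\lambda_k,r\}\le3\min\{4\kappa2^{-k},16B^2\}.$$

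Hence $N_k=O(\min\{\sqrt\kappa\,2^{-k/2},B\})$. If $B\ge\sqrt\kappa$, these terms sum to $O(\sqrt\kappa)$. Otherwise, at most $1+\log_2(\kappa/B^2)$ indices satisfy $\kappa2^{-k}\ge B^2$. Each of them contributes $O(B)$, and the remaining terms form a geometric series with sum $O(B)$. This proves (8). ∎

## Appendix C. Proofs of the Lower Bounds

Half of the agents hold $f_1$ and half hold $f_2$. Let $\mathbf e_j$ be the coordinate vectors, and put $\mathcal V_t=\operatorname{span}\{\mathbf e_1,\dots,\mathbf e_t\}$.

In Appendices C-A and C-C, each gradient is a sum of terms indexed by $j=1,\dots,p$. The odd terms belong to $f_1$ and the even terms to $f_2$. Term $j$ takes values in $\mathcal V_j$ and, for $j\ge2$, vanishes on $\mathcal V_{j-2}$.

The function that does not own term $t+1$ therefore has a gradient that maps $\mathcal V_t$ into itself. The other function does not own term $t+2$, so its gradient maps $\mathcal V_{t+1}$ into itself. By induction,

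$$\text{after }T\text{ rounds, every vector held lies in }\mathcal V_T.\tag{16}$$

### A. Proof of Theorem 3

Put $\theta=3/b$ and $q=1-\sqrt2\,\theta\in(1/2,1)$. Define

$$h_1=\mathbf e_1,\qquad h_j=\frac{\mathbf e_j-q\,\mathbf e_{j-1}}{\sqrt{1+q^2}}\quad(2\le j\le p),\qquad x_j^*=R\sqrt{1-q^2}\,q^{j-1}.$$

Then $\|x^*\|\le R$, and $\langle h_j,x^*\rangle=0$ for $j\ge2$. The vectors $h_j$ with odd index are orthonormal, and so are those with even index. Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto their spans.

Let $\phi$ be the Huber function with $\phi(0)=0$ and $\phi'(t)=\min\{Lt,b\gamma\}$ for $t\ge0$. Set

$$f_i(x)=\phi(\|\Pi_i(x-x^*)\|),\qquad i=1,2.$$

These functions are convex and $L$-smooth, and both are minimized at $x^*$. Each gradient $u_i=\nabla f_i(x)$ is a scalar multiple of $\Pi_i(x-x^*)$, so (16) applies.

Let $A$ be the square matrix with rows $h_j$. It equals a diagonal matrix with entries at least $1/\sqrt2$, multiplied by $I-qJ$, where $J$ is the shift. Its least singular value is thus at least $(1-q)/\sqrt2=\theta$. Applying this to $A^\top$ and to $A$ gives

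$$\|\nabla f(x)\|^2\ge\frac{\theta^2}4\big(\|u_1\|^2+\|u_2\|^2\big),\qquad\|\Pi_1w\|^2+\|\Pi_2w\|^2\ge\theta^2\|w\|^2 .\tag{17}$$

Since $H(x)^2\le\frac12(\|u_1\|^2+\|u_2\|^2)$ and $\|u_i\|\le b\gamma$, condition (10) follows.

Suppose $\|\nabla f(x)\|\le\gamma$. By (17), $\|u_i\|\le2\gamma/\theta<b\gamma$. Both functions are then in their quadratic regime, so $u_i=L\Pi_i(x-x^*)$. Using (17) again,

$$\|x-x^*\|\le\frac{2\gamma}{L\theta^2}=\frac{2b^2R}{9\kappa}.$$

Let $T_0=\frac b9\ln(2\kappa/b^2)$, and choose $p$ with $q^{2p}\le\frac12q^{2T_0}$. If $T\le T_0$ and $x\in\mathcal V_T$, then

$$\|x-x^*\|^2\ge R^2(q^{2T}-q^{2p})\ge\tfrac12R^2q^{2T}.$$

Success after $T\le T_0$ rounds therefore requires $q^T\le b^2/(2\kappa)$. Since $\ln(1/q)\le2(1-q)\le9/b$, this forces $T\ge T_0$. ∎

### B. Proof of Proposition 1

Let $\theta^2=1/(1+\psi^2)\le1/2$ and $h_\pm=(\theta,\pm\sqrt{1-\theta^2})$. Take the two functions $\frac L2\langle h_\pm,x\rangle^2$ on $\mathbb R^2$. At $x=(u,v)$,

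$$H(x)^2+\|\nabla f(x)\|^2=L^2\big[\theta^2u^2+(1-\theta^2)v^2\big]\le\theta^{-2}\|\nabla f(x)\|^2 .$$

Thus (2) holds with $\zeta=0$.

Start at $(R,0)$. One round maps $(u,0)$ to $((1-\omega_t\theta^2)u,0)$, where $\omega_t=1-(1-\alpha_tL)^{Q_t}\in[0,1]$. Hence

$$f(x_T)-f^*\ge\tfrac12L\theta^2R^2(1-\theta^2)^{2T}\ge\tfrac12L\theta^2R^2e^{-4\theta^2T},$$

which gives the claim. ∎

### C. Proof of Proposition 2

We use the function of [24, Lemmas 1–3], namely $\bar f=\sum_{j=1}^p\varphi_j$ with

$$\varphi_1=-\Psi(1)\Phi(x_1),\qquad\varphi_j=\Psi(-x_{j-1})\Phi(-x_j)-\Psi(x_{j-1})\Phi(x_j)\quad(j\ge2).$$

The functions $\Psi$ and $\Phi$ are nonnegative and nondecreasing. They and their first two derivatives are bounded by universal constants, and $\Psi$ vanishes on $(-\infty,1/2]$. Moreover, $\bar f(0)-\inf\bar f\le12p$, and $\|\nabla\bar f(x)\|>1$ whenever $x_p=0$.

Let $\bar f_1$ and $\bar f_2$ be twice the sums of the odd and even terms. Terms of the same parity involve disjoint coordinates, so both functions are $\ell$-smooth for a universal constant $\ell$. Each $\varphi_j$ is nonincreasing in every coordinate. Hence $\langle\nabla\bar f_1,\nabla\bar f_2\rangle\ge0$, which is (2) with $\zeta=0$ and $\psi=1$. Also $\nabla\varphi_j=0$ when $x_{j-1}=0$, so (16) applies.

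Put $\rho=\ell\gamma/L$, $f_i(x)=\gamma\rho\,\bar f_i(x/\rho)$ and $p=\lfloor L\Delta/(12\ell\gamma^2)\rfloor$. The $f_i$ are bounded and $L$-smooth, and the initial gap is at most $\Delta$. We have $\|\nabla f\|>\gamma$ on $\mathcal V_{p-1}$, so at least $p$ rounds are needed. Take $c=1/(12\ell)$. ∎

## References

[1] K. Huang, X. Li and S. Pu, "Distributed stochastic optimization under a general variance condition," arXiv:2301.12677.

[2] H. B. McMahan et al., "Communication-efficient learning of deep networks from decentralized data," AISTATS, 2017.

[3] S. P. Karimireddy et al., "SCAFFOLD: Stochastic controlled averaging for federated learning," ICML, 2020.

[4] T. Li et al., "Federated optimization in heterogeneous networks," MLSys, 2020.

[5] A. Khaled and P. Richtárik, "Better theory for SGD in the nonconvex world," TMLR, 2023.

[6] B. Woodworth, K. K. Patel and N. Srebro, "Minibatch vs local SGD for heterogeneous distributed learning," NeurIPS, 2020.

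[7] K. K. Patel et al., "The limits and potentials of local SGD for distributed heterogeneous learning with intermittent communication," COLT, 2024.

[8] K. K. Patel, R. Islamov, S. U. Stich, A. Lucchi, E. Gorbunov and L. Wang, "What's in a smoothness constant? Tighter rates for local SGD with bounded second-order heterogeneity," arXiv:2607.14731.

[9] T. Qin, S. R. Etesami and C. A. Uribe, "Faster convergence of local SGD for over-parameterized models," arXiv:2201.12719.

[10] J. Wang et al., "On the unreasonable effectiveness of federated averaging with heterogeneous data," arXiv:2206.04723.

[11] D. Kovalev et al., "Optimal gradient sliding and its application to distributed optimization under similarity," NeurIPS, 2022.

[12] K. Mishchenko, G. Malinovsky, S. Stich and P. Richtárik, "ProxSkip: Yes! Local gradient steps provably lead to communication acceleration! Finally!," ICML, 2022.

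[13] Y. Arjevani and O. Shamir, "Communication complexity of distributed convex learning and optimization," NeurIPS, 2015.

[14] B. Woodworth, B. Bullins, O. Shamir and N. Srebro, "The min-max complexity of distributed stochastic convex optimization with intermittent communication," COLT, 2021.

[15] G. Lan, S. Lee and Y. Zhou, "Communication-efficient algorithms for decentralized and stochastic optimization," Math. Program., 2020.

[16] D. Davis and D. Drusvyatskiy, "Stochastic model-based minimization of weakly convex functions," SIAM J. Optim., 2019.

[17] M. Zamani and F. Glineur, "Exact convergence rate of the last iterate in subgradient methods," arXiv:2307.11134.

[18] J. Wang and G. Joshi, "Adaptive communication strategies to achieve the best error-runtime trade-off in local-update SGD," MLSys, 2019.

[19] H. Li, K. Acharya and P. Richtárik, "The power of extrapolation in federated learning," NeurIPS, 2024.

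[20] K. Novoselov, Y. Dorn, D. Dvinskikh and A. Gasnikov, "The minimax complexity of federated optimization under interpolation: The role of oracle models," arXiv:2610.38354.

[21] H. Li, C. Fang, W. Yin and Z. Lin, "Decentralized accelerated gradient methods with increasing penalty parameters," IEEE Trans. Signal Process., 2020.

[22] Z. Allen-Zhu, "How to make the gradients small stochastically: Even faster convex and nonconvex SGD," NeurIPS, 2018.

[23] M. Schmidt, N. Le Roux and F. Bach, "Convergence rates of inexact proximal-gradient methods for convex optimization," NeurIPS, 2011.

[24] Y. Carmon, J. C. Duchi, O. Hinder and A. Sidford, "Lower bounds for finding stationary points I," Math. Program., 2020.

[25] K. K. Patel, L. Wang, B. Woodworth, B. Bullins and N. Srebro, "Towards optimal communication complexity in distributed non-convex optimization," NeurIPS, 2022.

[26] Y. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.

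[27] E. L. Wachspress, "Optimum alternating-direction-implicit iteration parameters for a model problem," J. Soc. Indust. Appl. Math., 1962.
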